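# Large-Data Regularity for a Poisson–Nernst–Planck–Navier–Stokes System with Interspecies Drag and Steric Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steric repulsion and interspecies drag turn the Nernst–Planck equations into a cross-diffusion system with a full diffusion matrix. For its coupling with an incompressible solvent, Hao, Kong and Liu constructed global weak solutions and left large-data classical solvability in two dimensions open. We solve this problem for every positive definite steric matrix and arbitrary diffusion and drag coefficients. In fact, every finite-energy weak solution in two dimensions is smooth and positive for $t>0$. In three dimensions the concentrations are bounded for $t>0$, and the solution is smooth whenever the velocity is regular. Consequences include eventual regularity, global classical solutions at large viscosity, and exponential convergence in $C^1$. The proof rests on a curvature identity for the eigencurves of the diffusion matrix and on a Liouville theorem valid in all dimensions.

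**Keywords.** Interspecies Drag; Steric Effects; Cross-Diffusion; Global Classical Solutions; Liouville Theorem; Navier–Stokes Coupling.

## 1 Introduction

In a concentrated electrolyte, ions repel one another at short range and exchange momentum when they move at different velocities. Both effects are absent from the classical Poisson–Nernst–Planck (PNP) equations. The first can be modeled by a quadratic term in the free energy [3], and the second by a drag term in the dissipation [4]. Each produces cross-diffusion.

For the classical PNP equations coupled to the Navier–Stokes equations, global regularity in two dimensions is known [7, 8]. For the modified models, the large-data theory has concerned weak solutions. These were constructed in [5, 6] with steric effects and in [2] with both effects, while [4] gives local classical solutions with drag. Hao, Kong and Liu [1] added the solvent flow. They obtained global finite-energy weak solutions, exponential decay in $L^2$, and strong solutions near equilibrium. Among their open problems are higher regularity and global classical solvability in two dimensions for large data.

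The difficulty goes beyond a bound on the concentrations. Bounded solutions of quasilinear parabolic systems can develop singularities [9], even in the plane [10], and the general theory gives only partial regularity [11, 12]. Everywhere regularity requires special structure, as in [13, 14] or in Bothe's recent theorem on Maxwell–Stefan diffusion with additive friction [15]. In that system the spectral coordinates have flat level sets. Here the level sets are curved, and the eigenvalues can coincide.

In this paper we show that the drag–steric model has a different structure, which suffices for regularity.

### 1.1 The model

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a smooth bounded domain and let $a,b,\delta,\nu>0$. We identify the species indices $n,p$ with $1,2$ and set $a_1=a$, $a_2=b$, $z=(-1,1)^\top$ and
$$
\rho=c_2-c_1,\qquad \omega=\delta+bc_1+ac_2,\qquad
N(c)=\begin{pmatrix}\delta/b+c_1&c_1\\ c_2&\delta/a+c_2\end{pmatrix}.
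$$
The mobility and the diffusion matrix are
$$
M(c)=\frac{ab}{\omega}N(c)\operatorname{diag}(c),\qquad
A(c)=\frac{ab}{\omega}N(c)\bigl(I+\operatorname{diag}(c)F\bigr).
$$
As in [1], the steric matrix $F=(f_{ij})$ always satisfies
$$
F=F^\top\ge0,\qquad \xi\cdot F\xi\ge\alpha|\xi|^2\quad\text{on }\mathcal C:=[0,\infty)^2,\qquad\alpha>0. \tag{1.1}
$$
The system of [1] is
$$
\begin{cases}
\partial_tc+u\cdot\nabla c=\nabla\cdot\bigl(A(c)\nabla c+M(c)z\otimes\nabla\phi\bigr),\qquad -\Delta\phi=\rho,\\
\partial_tu+(u\cdot\nabla)u-\nu\Delta u+\nabla p=-\rho\nabla\phi,\qquad \nabla\cdot u=0.
\end{cases}\tag{1.2}
$$
On $\partial\Omega$ we impose $u=0$, $\partial_{\boldsymbol\nu}\phi=0$ and zero normal ionic flux, and $\phi$ has zero mean. The data are $c_0\in L^2(\Omega;\mathcal C)$ and $u_0\in L^2_\sigma(\Omega)$, where both components of $c_0$ have mean $m>0$. We write $c_*=(m,m)^\top$, $V=H^1_0\cap L^2_\sigma$ and
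$$
\mathcal F(c)=\int_\Omega\Bigl[\sum_ic_i(\log c_i-1)+\tfrac12c\cdot Fc+\tfrac12|\nabla\phi|^2\Bigr]dx,\qquad
\mathcal E=\mathcal F(c)+\tfrac12\|u\|_2^2.
$$
The initial energy is denoted by $\mathcal E_0$.

The first difficulty is continuity of bounded solutions. We prove that all integral curves of the eigenvector fields of $A$ bend toward one point, possibly at infinity. It follows that any compact set of states with more than one point is touched from outside by a convex eigencurve. A scale-invariant strong maximum principle then excludes nonconstant bounded ancient solutions, and a blow-up argument gives Hölder continuity.

The second difficulty is boundedness. At concentrations of size $R$, one eigenvalue of $A$ is of order $R$, while the other can be of order $1/R$. We construct entropies supported in the superlevel sets of a Riemann invariant. They grow only quadratically, so they can be used for every finite-energy weak solution.

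Several ingredients have precedents. Convex eigencurves underlie the invariant regions of Weinberger [17] and Chueh–Conley–Smoller [18]. The passage from a Liouville property to regularity is classical [19], the logarithmic estimate is Moser's [20], and the regularized entropy in Lemma 4.1 adapts an idea of [12]. Families of entropies yield bounded solutions of a degenerate two-species system in [16], and corrected one-sided entropies are used in [15].

### 1.2 Main results

We recall the solution concept of [1, Definition 1.1].

**Definition 1.1.** A *finite-energy weak solution* on $(0,T)$ is a pair
$$
c\in L^\infty(0,T;L^2(\Omega;\mathcal C))\cap L^{4/3}(0,T;W^{1,4/3}),\qquad u\in L^\infty(0,T;L^2_\sigma)\cap L^2(0,T;V)
$$
that attains the data, conserves both masses, and has the following properties. The weights $\chi_i=(\delta a_ic_i/\omega)^{1/2}$ belong to $L^{4/3}(0,T;W^{1,4/3})$, and the fields
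$$
\mathbf A_i=2\nabla\chi_i+\chi_i\nabla\bigl(\log\omega+(Fc)_i+z_i\phi\bigr),\qquad
\mathbf B=\sqrt{bc_1/\delta}\,\mathbf A_1+\sqrt{ac_2/\delta}\,\mathbf A_2
$$
belong to $L^2(\Omega\times(0,T))$. With $\mathbf J_i=-\chi_i\mathbf A_i-c_i\sqrt{ab/\omega}\,\mathbf B$, the equation $\partial_tc_i+\nabla\cdot(c_iu+\mathbf J_i)=0$ holds against test functions in $L^4(0,T;W^{1,4}(\Omega))$. The momentum equation holds against $L^4(0,T;V)$. Finally,
$$
\mathcal E(t)+\int_s^t\!\!\int_\Omega\bigl(|\mathbf A_1|^2+|\mathbf A_2|^2+|\mathbf B|^2+\nu|\nabla u|^2\bigr)\le\mathcal E(s) \tag{1.3}
$$
for $s=0$ and almost every $t$. The *strong energy inequality* holds if (1.3) is also valid for almost every $s>0$ and all $t\ge s$.

By [1, Theorem 1.2], all data as above admit a global finite-energy weak solution satisfying the strong energy inequality. For $d=3$ we use Serrin's condition on a time interval $I$:
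$$
u\in L^{p_1}(I;L^{p_2}(\Omega)),\qquad 2/p_1+3/p_2\le1,\quad 3<p_2<\infty. \tag{1.4}
$$

**Theorem 1.2.** *Let $F$ be positive definite, and let $(c,u)$ be any global finite-energy weak solution.*

1. *For $t>0$ we have $\|c(t)\|_\infty\le C(1+t^{-3/2})$. The constant depends only on $\Omega,a,b,\delta,F$ and an upper bound for $\mathcal E_0$.*
2. *If $d=2$, then $(c,u,\phi)\in C^\infty(\overline\Omega\times(0,\infty))$, and $c_1,c_2>0$ there.*
3. *If $d=3$, the same conclusions hold on $\overline\Omega\times I$ for every open interval $I\subset(0,\infty)$ on which (1.4) holds.*

Set $\mathbb W_r(I)=W^{1,r}(I;L^r(\Omega))\cap L^r(I;W^{2,r}(\Omega))$. A *strong solution* on $[0,T_*)$ is a solution that belongs to $\mathbb W_r(0,T)$ for every $T<T_*$.

**Theorem 1.3.** *Let $F$ be positive definite and $6\le r<\infty$. Let $c_0\in W^{2-2/r,r}(\Omega)^2$ be positive on $\overline\Omega$ with $\partial_{\boldsymbol\nu}c_0=0$, and let $u_0\in V\cap W^{2-2/r,r}$. Then (1.2) has a unique maximal strong solution, which is smooth and positive for $0<t<T_*$.*

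1. *If $d=2$, then $T_*=\infty$.*
2. *If $d=3$ and $T_*<\infty$, then (1.4) fails on $(T_*/2,T_*)$.*
3. *If $d=3$, there is $\nu_*$, depending on $\Omega,a,b,\delta,F$ and the data, such that $T_*=\infty$ for all $\nu\ge\nu_*$.*

**Theorem 1.4.** *Let $F$ be positive definite and let $(c,u)$ be a global finite-energy weak solution. If $d=3$, assume the strong energy inequality. Then the solution is smooth and positive outside a bounded, relatively closed set of times in $(0,\infty)$ whose $\frac12$-dimensional Hausdorff measure is zero. Moreover, there are $T_1,C,\kappa>0$ such that*
$$
\|c(t)-c_*\|_{C^1(\overline\Omega)}+\|u(t)\|_{C^1(\overline\Omega)}\le Ce^{-\kappa t},\qquad t\ge T_1 .
$$

The central step requires neither positive definiteness nor a restriction on the dimension.

**Theorem 1.5.** *Assume (1.1) and let $d\ge1$. Every bounded weak solution $c:\mathbb R^d\times(-\infty,0)\to\mathcal C$ of $\partial_tc=\nabla\cdot(A(c)\nabla c)$ with $\nabla c\in L^2_{\rm loc}$ is constant.*

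**Remark 1.6.** Suppose that the convection term is dropped from the momentum equation, or that $u\equiv0$ as in [2]. Then Lemma 2.3 holds without (1.4), and the same proofs give smoothness and global strong solvability in three dimensions with no condition on the flow.

**Remark 1.7.** Condition (1.1) also admits rank-one matrices. For these we prove that bounded solutions are regular (Proposition 6.1), but we do not prove boundedness.

Section 2 contains the chain rule for weak solutions. Section 3 studies the eigencurves, and Section 4 proves Theorem 1.5. Section 5 bounds the concentrations. Theorems 1.2 and 1.3 are proved in Section 6, and Theorem 1.4 in Section 7.

## 2 Preliminaries

The letters $C$ and $\kappa$ denote positive constants that may change from line to line. We write $D$ for derivatives in $c$ and $\nabla$ for derivatives in $x$. In expressions such as $D^2\eta[\nabla c,\mathbf J]$ the spatial index is summed.

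In the open quadrant $\mathcal C^\circ$ we have $A=MH$, where $M$ and $H=\operatorname{diag}(1/c_i)+F$ are symmetric positive definite. On the axes, $A$ is triangular with positive diagonal entries. Hence $A$ has positive eigenvalues $\lambda_-\le\lambda_+$ on $\mathcal C$. Since $\det N=\delta\omega/(ab)$,
$$
\det A=\frac{ab\delta}{\omega}\bigl(1+f_{11}c_1+f_{22}c_2+c_1c_2\det F\bigr)\ge\kappa\quad\text{on }\mathcal C. \tag{2.1}
$$

By (1.1), (1.3) and elliptic regularity, the quantities $\|c(t)\|_2$ and $\|\nabla\phi(t)\|_6$, as well as the total dissipation, are bounded in terms of $\mathcal E_0$. Let $P(c)=c_1+c_2+\frac12c\cdot Fc$.

**Lemma 2.1.** *Every finite-energy weak solution satisfies, almost everywhere,*
$$
\mathbf J=-A(c)\nabla c-M(c)z\otimes\nabla\phi,\qquad |\mathbf J_i|\le C\sqrt{c_i}\,(|\mathbf A_i|+|\mathbf B|), \tag{2.2}
$$
$$
\sum_{i:\,c_i>0}\frac{|\nabla c_i|^2}{c_i}+2\nabla c\cdot F\nabla c+2\nabla\rho\cdot\nabla\phi\le C\omega\bigl(|\mathbf A_1|^2+|\mathbf A_2|^2\bigr). \tag{2.3}
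$$
*In particular, $\nabla c$ and $|\nabla c_i|/\sqrt{c_i}$ are square integrable over every bounded time interval on which $c$ is bounded. If $F$ is positive definite, then for every interval $I$ of length at most $2$,*
$$
\int_I\int_\Omega\frac{|\nabla c|^2+|\nabla P(c)|^2}{\omega}\le C(\mathcal E_0). \tag{2.4}
$$

*Proof.* Put $\mathbf g_i=\nabla c_i+c_i\nabla((Fc)_i+z_i\phi)$. Differentiating $\omega\chi_i^2=\delta a_ic_i$ gives
$$
\mathbf g_i=\sqrt{\frac{c_i\omega}{\delta a_i}}\,\mathbf A_i,\qquad
\mathbf g_1+\mathbf g_2=\nabla P(c)+\rho\nabla\phi=\sqrt{\frac\omega{ab}}\,\mathbf B. \tag{2.5}
$$
Thus $\mathbf J=-\frac{ab}\omega N\mathbf g$, which is the identity in (2.2). The bound in (2.2) follows from the definition of $\mathbf J_i$.

Expanding $\sum|\mathbf g_i|^2/c_i$ gives (2.3), because $\nabla c_i=0$ almost everywhere on $\{c_i=0\}$. For the remaining assertions we use (2.3), (2.5), the inequality
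$$
|\nabla\rho\cdot\nabla\phi|\le\tfrac14\sum_i|\nabla c_i|^2/c_i+C\omega|\nabla\phi|^2,
$$
and $\int_\Omega\omega|\nabla\phi|^2\le\|\omega\|_2\|\nabla\phi\|_4^2\le C$. ∎

**Lemma 2.2.** *Let $(c,u)$ be a finite-energy weak solution with $|\nabla c|^2/\omega\in L^1(\Omega\times I)$. If $\eta\in C^2(\mathcal C)$ and $|D\eta|+\omega|D^2\eta|\le C$, then*
$$
\frac{d}{dt}\int_\Omega\eta(c)\,dx=\int_\Omega D^2\eta(c)[\nabla c,\mathbf J]\,dx\qquad\text{in }\mathcal D'(I).
$$

*Proof.* Let $\mathcal J=c\otimes u+\mathbf J$. Since $\omega|u|^2$ is integrable, (2.2) gives $|\nabla c|+|\mathcal J|\le\sqrt\omega\,h$ for some $h\in L^2$. We claim that, for each function $\zeta$ in a sufficiently fine partition of unity on $\overline\Omega$,
$$
\frac d{dt}\int\zeta\eta(c)=\int\zeta\,D^2\eta(c)[\nabla c,\mathcal J]+\int D\eta(c)\,\mathcal J\cdot\nabla\zeta. \tag{2.6}
$$
Near the boundary we use a volume-preserving chart $(x',x_d)\mapsto(x',x_d-\varphi(x'))$. We extend $c$ and the tangential flux evenly, and the normal flux oddly. This reduces (2.6) to the interior case.

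Let the superscript $\varepsilon$ denote mollification in $x$. The pair $(c^\varepsilon,\mathcal J^\varepsilon)$ satisfies (2.6). As $\omega$ is affine, the Cauchy–Schwarz inequality gives
$$
|\nabla c^\varepsilon|+|\mathcal J^\varepsilon|\le\omega(c^\varepsilon)^{1/2}\bigl((h^2)^\varepsilon\bigr)^{1/2}.
$$
The quadratic term in (2.6) is therefore dominated by $C(h^2)^\varepsilon$, which converges in $L^1$. Generalized dominated convergence proves the claim.

We now sum over the partition. The advective term is $\int u\cdot\nabla(c\cdot D\eta-\eta)$. It vanishes, because $c\cdot D\eta(c)-\eta(c)\in W^{1,4/3}$ and $u\in V\subset L^4$ for almost every $t$. ∎

The next statement is classical. It combines two-dimensional regularity and Serrin's theorem with maximal $L^r$ regularity of the Stokes operator; see [22, Chapter 7], [23, Chapter V] and [24].

**Lemma 2.3.** *Let $u\in L^\infty(I;L^2_\sigma)\cap L^2(I;V)$ solve the Navier–Stokes equations on a bounded interval $I=(t_1,t_2)$, with a force in $L^\infty(\Omega\times I)$. If $d=3$, assume (1.4). Then $u\in\mathbb W_r(t_1+\tau,t_2)$ for all $r<\infty$ and $\tau>0$. Its norm is bounded in terms of $r,\tau,\nu,\Omega$, an upper bound for $|I|$, and the norms in the hypotheses.*

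## 3 Eigencurves of the diffusion matrix

We write $\xi\wedge\xi'=\xi_1\xi_2'-\xi_2\xi_1'$ and use the identity $S\xi\wedge\xi'=\xi\wedge\operatorname{adj}(S)\xi'$ for $2\times2$ matrices $S$. Define
$$
q=Fc+q^0,\qquad q^0=\Bigl(1+\frac{\delta f_{12}}a,\ 1+\frac{\delta f_{12}}b\Bigr)^\top,\qquad
Z=\operatorname{adj}(F)q=(\det F)c+\operatorname{adj}(F)q^0 .
$$
Direct substitution gives $I+\operatorname{diag}(c)F=\operatorname{diag}(q)-f_{12}\operatorname{adj}N$. Hence
$$
A=-\delta f_{12}I+\frac{ab}\omega\Lambda,\qquad
\Lambda:=N\operatorname{diag}(q)=\operatorname{diag}\Bigl(\frac{\delta q_1}b,\frac{\delta q_2}a\Bigr)+cq^\top. \tag{3.1}
$$
Thus $A$ and $\Lambda$ have the same eigenvectors, and
$$
\Lambda v\wedge v=(c\wedge v)(q\cdot v)+\delta v_1v_2\Bigl(\frac{q_1}b-\frac{q_2}a\Bigr). \tag{3.2}
$$

For $c\in\mathcal C^\circ$, the matrix $\Lambda$ is the product of the symmetric positive definite matrix $N\operatorname{diag}(c)$ and $\operatorname{diag}(q_i/c_i)$. It is therefore diagonalizable, and its eigenvalues are real with the signs of $q_1,q_2$. They are distinct unless $q=0$, since $\Lambda$ is otherwise not a multiple of $I$.

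We call the eigenvector for the smaller eigenvalue *slow* and the other one *fast*. Their integral curves are the *eigencurves*.

### 3.1 A curvature identity

**Lemma 3.1.** *Let $c\in\mathcal C^\circ$ and $q\ne0$. Let $\Lambda v=\sigma v$ with $v\neq0$, let $\sigma'$ be the other eigenvalue, and put*
$$
\mathcal Q=\frac\delta a c_2v_1^2+\frac\delta b c_1v_2^2+(c\wedge v)^2>0,\qquad \mathfrak k=\frac{\mathcal Q}{(\sigma-\sigma')^2}.
$$
*Then*
$$
\sigma\mathcal Q=(\sigma-\sigma')\,v_1v_2\det N. \tag{3.3}
$$
*Along an eigencurve with $\dot c=v$,*
$$
v\wedge\dot v=\mathfrak k\,Z\wedge v. \tag{3.4}
$$
*If a smooth function $w$ is constant on the eigencurves of this family, then*
$$
D^2w[v,v]=\mathfrak k\,Z\cdot Dw. \tag{3.5}
$$

*Proof.* Set
$$
y=\operatorname{adj}(N)v=\Bigl(\frac{\delta v_1}a-c\wedge v,\ \frac{\delta v_2}b+c\wedge v\Bigr),\qquad \xi=(v_1y_2,-v_2y_1),\qquad q^\perp=(-q_2,q_1).
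$$
For every vector $v$ we have $\Lambda v\wedge v=q\cdot\xi$. The relations $\Lambda v=\sigma v$ and $\operatorname{adj}(\Lambda)v=\sigma'v$ read
$$
q_iv_i\det N=\sigma y_i,\qquad q_2y_1=\sigma'v_1,\qquad q_1y_2=\sigma'v_2. \tag{3.6}
$$
They imply $\sigma\xi=-v_1v_2(\det N)q^\perp$ and $\sigma'\xi=-y_1y_2\,q^\perp$. Since $v_1v_2\det N-y_1y_2=\mathcal Q$, we obtain
$$
(\sigma'-\sigma)\xi=\mathcal Q\,q^\perp. \tag{3.7}
$$
Multiplying by $\sigma$ proves (3.3).

Next we differentiate $\Lambda v\wedge v=0$ along the curve. For fixed $v$, the vector $\xi$ depends on $c$ only through $c\wedge v$, which does not change in the direction $v$. So the variation of $c$ contributes $Fv\cdot\xi$. The variation of $v$ contributes
$$
\Lambda\dot v\wedge v+\Lambda v\wedge\dot v=(\sigma-\sigma')\,v\wedge\dot v.
$$
By (3.7),
$$
(\sigma'-\sigma)^2\,v\wedge\dot v=\mathcal Q\,q\wedge Fv=\mathcal Q\,Z\wedge v,
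$$
which is (3.4). Thus $\dot v+\mathfrak kZ$ is parallel to $v$. Differentiating $Dw\cdot v=0$ now gives (3.5). ∎

The proof of (3.3) and (3.6) does not use the relation between $q$ and $c$. In particular, for any $q\ne0$,
$$
\operatorname{sgn}(v_1v_2)=-\operatorname{sgn}\min_iq_i\ \text{ if $v$ is slow},\qquad
\operatorname{sgn}(v_1v_2)=\operatorname{sgn}\max_iq_i\ \text{ if $v$ is fast}. \tag{3.8}
$$

### 3.2 Barriers

**Definition 3.2.** A *barrier* for a compact set $K\subset\mathcal C$ is a function $g\in C^\infty(\mathbb R^2)$ such that $g\ge0$ on $K$, the set $K_0=K\cap\{g=0\}$ is nonempty, and the following holds. At every point of $\{g=0\}$ near $K_0$, we have $Dg\ne0$, the tangent $v$ to $\{g=0\}$ is an eigenvector of $A$, and $D^2g[v,v]\le0$.

It suffices to construct $g$ on $K$ and smoothly near $K_0$. One then replaces it by $\zeta g+1-\zeta$, where $0\le\zeta\le1$ is a cutoff equal to one near $K_0$.

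**Proposition 3.3.** *Every compact set $K\subset\mathcal C$ with more than one point has a barrier.*

*Proof.* If $K$ meets the axis $\{c_i=0\}$, take $g=c_i$. From now on $K\subset\mathcal C^\circ$.

*Step 1. The case $f_{12}\ge0$.* Here $q_1,q_2>0$. By (3.8), slow eigencurves have negative slope and fast ones have positive slope. When followed toward the diagonal, a slow curve stays in a compact subset of $\mathcal C^\circ$. It therefore crosses the diagonal, exactly once and transversally.

Let $w(c)=\tau$ if the slow curve through $c$ meets the diagonal at $(\tau,\tau)$. Then $w$ is smooth and both components of $Dw$ are positive. Put $\psi=Z\cdot Dw$.

Along a slow curve with unit speed, (3.4) gives
$$
\frac d{ds}(Z\wedge v)=\mathfrak k\,(Z\cdot v)(Z\wedge v).
$$
Since $\psi$ is a nonvanishing multiple of $Z\wedge v$, its sign depends only on $w$. By (3.5), $\max_Kw-w$ is a barrier if $\psi\ge0$ at the level $\max_Kw$. Likewise, $w-\min_Kw$ is a barrier if $\psi\le0$ at the level $\min_Kw$.

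If $Z$ vanishes at some point, then $\det F=0$ and $Z\equiv0$, and we are done. Otherwise it suffices to show that, at each zero on the diagonal, $\psi$ changes from negative to positive as $\tau$ increases.

At such a zero $Z$ is a slow eigenvector. Exchanging the species if necessary, we may assume $Z_1>0>Z_2$. Let $\Gamma=\Lambda Z\wedge Z$, let $s=q_2/q_1$, and put
$$
k(s)=\frac{q\cdot Z}{q_1^2}=f_{22}-2f_{12}s+f_{11}s^2 .
$$
At the zero, $k>0$ and $k'=2Z_2/q_1<0$. The identities
$$
c\wedge Z=Fc\wedge q=q_1-q_2+\delta f_{12}\Bigl(\frac{q_1}b-\frac{q_2}a\Bigr),\qquad f_{12}\,q\cdot Z+Z_1Z_2=q_1q_2\det F
$$
turn (3.2) into
$$
\frac{\Gamma}{q_1^2q_2}=\Bigl(\frac1s-1\Bigr)k(s)+\delta\det F\Bigl(\frac1b-\frac sa\Bigr). \tag{3.9}
$$

At the zero we have $\Gamma=0$, $c\wedge Z<0$ and $Z_1Z_2<0$. Hence (3.2) gives $1/b-s/a<0$, and then (3.9) gives $1/s-1\ge0$. The right-hand side of (3.9) therefore has a strictly negative derivative in $s$. On the diagonal,
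$$
\tau\,\frac{ds}{d\tau}=-\frac{c\wedge Z}{q_1^2}>0.
$$
So $\Gamma$ changes from positive to negative.

Finally, write $Z=\alpha_-v_-+\alpha_+v_+$, where $v_-$ is slow, $v_+$ is fast, and both have positive first component. Near the zero $\alpha_->0$. Moreover,
$$
\Gamma=\alpha_-\alpha_+(\sigma_--\sigma_+)\,v_-\wedge v_+,\qquad v_-\wedge v_+>0,\qquad \psi=\alpha_+\,Dw\cdot v_+ .
$$
Thus $\psi$ and $\Gamma$ have opposite signs, as required.

*Step 2. Radial eigenvectors when $f_{12}<0$.* Now (1.1) forces $F$ to be positive definite. Let $c^\sharp=-F^{-1}q^0$, and write $c=c^\sharp+re$ with $e=(\cos\vartheta,\sin\vartheta)$. Then
$$
q=rFe,\qquad Z=r(\det F)e,\qquad \Lambda/r=N(c)\operatorname{diag}(Fe).
$$
The two eigendirections are therefore smooth in $(r,\vartheta)$ wherever $c\in\mathcal C^\circ$. This includes $r=0$ if $c^\sharp\in\mathcal C^\circ$.

By (3.2), the quantity $r^{-1}\Lambda e\wedge e$ is independent of $r$ and odd in $e$, so it has zeros. Suppose that $e$ is an eigenvector of $\Lambda/r$, with eigenvalue $\sigma$. Summing the first relation in (3.6) over $i$ gives
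$$
(e\cdot Fe)\det N=\sigma\delta\,(e_1/a+e_2/b).
$$
Thus $\sigma\neq0$, and $e_1e_2\ne0$ by (3.3). If $e_1e_2<0$, then $Fe$ has components of opposite signs, which contradicts (3.8). Hence $e_1e_2>0$ and $\sigma$ has the sign of $e_1$. By (3.3), a radial eigenvector is fast if $e_1,e_2>0$ and slow if $e_1,e_2<0$. There are no other radial eigenvectors.

*Step 3. The barrier when $f_{12}<0$.* Let $J$ be an open interval of angles, of length at most $2\pi$, on which one chosen family is never radial. Its curves solve
$$
\frac{d\log r}{d\vartheta}=h(r,\vartheta):=\frac{e\cdot v}{e\wedge v}.
$$
Take $\zeta\in C_c^\infty(\mathcal C^\circ;[0,1])$ equal to one near $K$. Replace $h$ by $\tilde h=\zeta h+(1-\zeta)h_0$, where $h_0$ is a smooth function of $\vartheta\in J$. For $\vartheta$ in compact subsets of $J$, the function $\tilde h$ is bounded uniformly in $r$. So all solutions of the modified equation exist on $J$.

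Let $w(c)$ be the radius at which the solution through $c$ reaches a fixed angle in $J$. In the open sector, $w$ is smooth and positive, and $\partial_rw>0$. On compact subintervals of $J$ we have $w\le Cr$. Near $K$, the function $w$ is constant on eigencurves and $Z\cdot Dw>0$.

Extend $w$ by zero outside the sector. By (3.5), $\max_Kw-w$ is a barrier provided that $K$ meets the sector and $w$ is continuous on $K$. We verify these conditions in three cases.

*(a)* If $c^\sharp\notin\mathcal C^\circ$, then $K$ is a compact subset of the sector $J=(-\pi/2,\pi)$. Use the slow family and $h_0=0$.

*(b)* Suppose that $c^\sharp\in\mathcal C^\circ$ and $c\le c^\sharp$ componentwise on $K$. Use the fast family, $J=(\pi/2,2\pi)$ and $h_0=0$. The points of $K\setminus\{c^\sharp\}$ have angles in $[\pi,3\pi/2]$, so $w\le Cr$ on $K$.

*(c)* In the remaining case, use the slow family. Let $J=(\vartheta_1,\vartheta_2)$ be the maximal interval containing $[-\pi/2,\pi]$ on which it is not radial. By Step 2, $\vartheta_1>-\pi$, $\vartheta_2<3\pi/2$ and $|J|\le2\pi$. The set $K$ meets this sector. Take
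$$
h_0=(\vartheta_2-\vartheta)^{-1}-(\vartheta-\vartheta_1)^{-1},
$$
and orient the unit slow vector so that $e\wedge v>0$.

For $\vartheta\in[\vartheta_1,-\pi/2]$, both components of $e$ are nonpositive. Since $e\cdot Fe>0$, some component of $Fe$ is negative, and (3.8) gives $v_1v_2>0$. At $\vartheta=-\pi/2$ we have $v_1=e\wedge v>0$. By continuity, $v_1,v_2>0$ throughout this range, so $e\cdot v\le-\kappa$ on $\operatorname{supp}\zeta$. Also $e\wedge v\le C(\vartheta-\vartheta_1)$ there, by smoothness. Hence $\tilde h\le-\kappa/(\vartheta-\vartheta_1)$ near $\vartheta_1$.

Symmetrically, $\tilde h\ge\kappa/(\vartheta_2-\vartheta)$ near $\vartheta_2$. Integration gives $w\le Cr\operatorname{dist}(\vartheta,\partial J)^\kappa$, so $w$ is continuous. ∎

## 4 A Liouville theorem and Hölder continuity

In this section $d\ge1$ is arbitrary. For $X=(x,t)$, let $Q_r(X)=B_r(x)\times(t-r^2,t)$ and $Q_r=Q_r(0)$. Let $E(X,r)$ be the mean of $|c-\bar c|^2$ over $Q_r(X)$, where $\bar c$ is the mean of $c$ there.

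We consider weak solutions, with values in $[0,L]^2$ and $\nabla c\in L^2_{\rm loc}$, of
$$
\partial_tc=\partial_i\bigl(\gamma^{ij}(x)A(c)\partial_jc+\mathbf f^i\bigr). \tag{4.1}
$$
Here $\gamma$ is symmetric and measurable, $|\gamma-I|\le\frac12$, and $\mathbf f$ is bounded. The usual chain rule holds for such solutions, since $\partial_tc$ is locally in $L^2(H^{-1})$. Put $E^*(X,r)=E(X,r)+r^2\|\mathbf f\|_\infty^2$.

### 4.1 Solutions of small oscillation

**Lemma 4.1.** *There are $C,\varepsilon_0>0$, depending only on $L,d,a,b,\delta,F$, such that every solution of (4.1) in $Q_1$ satisfies*
$$
\int_{Q_{1/2}}|\nabla c|^2\le CE^*(0,1). \tag{4.2}
$$
*If $|\gamma-I|\le\varepsilon_0$ and $E^*(0,1)\le\varepsilon_0$, then $[c]_{C^{1/2,1/4}(Q_{1/2})}\le C$. If moreover $\gamma=I$ and $\mathbf f=0$, then $|\nabla c|\le C$ in $Q_{1/4}$.*

*Proof.* *Step 1. An entropy with bounded Hessian.* Let
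$$
\eta_\varepsilon(c)=\sum_i(c_i+\varepsilon)\bigl(\log(c_i+\varepsilon)-1\bigr)+\tfrac12c\cdot Fc. \tag{4.3}
$$
We claim that, for small $\varepsilon$, the matrix $S=D^2\eta_\varepsilon A$ has positive definite symmetric part on $[0,L]^2$.

Since $A_{12}=O(c_1)$ and $A_{21}=O(c_2)$, the off-diagonal entries of $S$ are bounded uniformly in $\varepsilon$. Also $S_{ii}=A_{ii}/(c_i+\varepsilon)+O(1)$. Suppose the claim fails along $\varepsilon_k\to0$ at points converging to $\hat c$. There are three possibilities, up to exchanging the species:

- If $\hat c\in\mathcal C^\circ$, then $S\to HMH>0$.
- If $\hat c_1=0<\hat c_2$, then $S_{11}\to\infty$ and $S_{22}\to A_{22}(\hat c)(1/\hat c_2+f_{22})>0$.
- If $\hat c=0$, then both diagonal entries tend to infinity.

Each is a contradiction.

Fix such an $\varepsilon$. Testing (4.1) with $\zeta^2(D\eta_\varepsilon(c)-D\eta_\varepsilon(\bar c))$, for a standard cutoff $\zeta$, gives (4.2). Conjugation by $D^2\eta_\varepsilon(\hat c)^{1/2}$ makes $A(c)$ positive definite for all $c$ near a given $\hat c$. Hence the linear theory of strongly parabolic systems applies wherever the oscillation of $c$ is small.

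*Step 2. Decay of the oscillation.* We claim that there are $\theta\in(0,\frac12)$ and $\varepsilon_1>0$ such that
$$
|\gamma-I|\le\varepsilon_1,\quad E^*(0,1)\le\varepsilon_1\quad\Longrightarrow\quad E(0,\theta)\le\tfrac\theta2E^*(0,1).
$$
If this fails for a given $\theta$, take counterexamples $c^k$ with $\gamma_k\to I$ and $E_k^*:=E^*(0,1)\to0$. By (4.2) and the Aubin–Lions lemma, a subsequence of $(c^k-\bar c^k)/\sqrt{E_k^*}$ converges in $L^2(Q_{1/2})$. The limit $v$ solves
$$
\partial_tv=A(\hat c)\Delta v+\nabla\cdot\mathbf f_\infty,\qquad \hat c\in[0,L]^2,\quad \|\mathbf f_\infty\|_\infty\le1,\quad\|v\|_{L^2(Q_{1/2})}\le C.
$$
Interior estimates for constant coefficients bound the mean square oscillation of $v$ on $Q_\theta$ by $C\theta^{3/2}$. This is a contradiction if $\theta$ was chosen with $C\theta^{1/2}<\frac12$.

By scaling, $E^*(X,\theta r)\le\theta E^*(X,r)$ whenever $E^*(X,r)\le\varepsilon_1$. For small $\varepsilon_0$ we can iterate this at every $X\in Q_{1/2}$, starting from $r=\frac12$. Campanato's criterion gives the Hölder bound. The gradient bound then follows from the interior Schauder estimate for systems in divergence form. ∎

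We record two consequences. First, by (4.2) and the Aubin–Lions lemma, uniformly bounded solutions with $\gamma\to I$ and $\mathbf f\to0$ locally uniformly are precompact in $L^2$ on smaller cylinders. Their limits solve $\partial_tc=\nabla\cdot(A(c)\nabla c)$.

Second, call a solution as in Theorem 1.5 *ancient*. For an ancient solution,
$$
c\text{ is constant for }t<t_1\quad\Longrightarrow\quad E(0,r)\to0\text{ as }r\to\infty, \tag{4.4}
$$
because the remaining times occupy a vanishing fraction of $Q_r$.

Suppose that $E(X,r)\le\varepsilon_0$ for one point $X$ and arbitrarily large $r$. The rescaled Hölder bound shows that $c$ is constant before the time of $X$. By (4.4) and the same bound at $X=0$, it is then constant everywhere.

### 4.2 The Liouville theorem

**Lemma 4.2.** *Let $g$ be a barrier for $K$, and let $c$ be an ancient solution with values in $K$. Suppose that $c$ is continuous on $\overline{Q_{1/4}}$, that $\nabla c$ is bounded there, and that $g(c(0,0))=0$. Then $c$ is constant for $t<t_1$, for some $t_1<0$.*

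*Proof.* *Step 1. A scalar inequality.* There is a Borel function $\lambda:K\to[\kappa,C]$ such that, on $K$ and for all $\xi\in\mathbb R^2$,
$$
|A^\top Dg-\lambda Dg|\le Cg,\qquad D^2g[\xi,A\xi]\le C|Dg\cdot\xi|\,|\xi|+Cg|\xi|^2. \tag{4.5}
$$
Away from $K_0$ this is trivial, since $g$ is bounded below. At points of $\{g=0\}$ near $K_0$, the tangent $v$ is an eigenvector with a positive eigenvalue. So $Dg$ is a left eigenvector, and we let $\lambda$ be its eigenvalue. Decomposing $\xi$ along $v$ and $Dg$, and using $D^2g[v,v]\le0$, gives (4.5) at these points. Every point of $K$ near $K_0$ lies within distance $Cg$ of such a point, so (4.5) follows.

Put $G=g(c)\ge0$. By the chain rule and (4.5),
$$
\partial_tG\ge\nabla\cdot(\lambda\nabla G+G\mathbf b)-C|\nabla G||\nabla c|-CG|\nabla c|^2,\qquad|\mathbf b|\le C|\nabla c|.
$$
In $Q_{1/4}$, therefore, $G$ is a nonnegative supersolution of a uniformly parabolic scalar equation with bounded coefficients. Since $G(0,0)=0$, the weak Harnack inequality [21] shows that $G=0$ on a smaller cylinder. Let $t_1$ be its initial time.

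*Step 2. Propagation to earlier times.* Let $U_\varepsilon=-\log(G+\varepsilon)$. The chain rule, (4.5) and Young's inequality give
$$
-\iint U_\varepsilon\,\partial_t(\zeta^2)+\kappa\iint\zeta^2|\nabla U_\varepsilon|^2\le C\iint\bigl(\zeta^2|\nabla c|^2+|\nabla\zeta|^2\bigr) \tag{4.6}
$$
for $\zeta\in C_c^\infty(\mathbb R^d\times(-\infty,0))$, with constants independent of $\varepsilon$.

As $\varepsilon\to0$, the functions $U_\varepsilon/|\log\varepsilon|$ converge boundedly to $\mathbf 1_{\{G=0\}}$. By (4.6), $\iint\zeta^2|\nabla U_\varepsilon|^2=O(|\log\varepsilon|)$. Hence $\mathbf 1_{\{G=0\}}$ has zero spatial gradient and depends only on $t$. Dividing (4.6) by $|\log\varepsilon|$ shows that it is nonincreasing in $t$. Thus $G=0$ almost everywhere for $t<t_1$.

*Step 3. Reduction to a scalar equation.* For $t<t_1$ we have $c\in K_0$ and $Dg(c)\cdot\partial_jc=0$. So $A(c)\partial_jc=\lambda'\partial_jc$, where $\lambda'\in[\kappa,C]$ is the eigenvalue of the tangent $v$. Each component of $c$ is thus a bounded ancient solution of $\partial_tc_i=\nabla\cdot(\lambda'\nabla c_i)$. The De Giorgi–Nash–Moser Hölder estimate [20], applied on expanding cylinders, shows that it is constant. ∎

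*Proof of Theorem 1.5.* Suppose that $c$ is not constant, and let $K$ be its essential range. Proposition 3.3 provides a barrier $g$. Choose Lebesgue points $X_k=(x_k,t_k)$, with respect to the cylinders $Q_r(X_k)$, such that $g(c(X_k))\to0$.

We have $E(X_k,r)\to0$ as $r\to0$. By the observation after (4.4), $E(X_k,r)>\varepsilon_0$ for all large $r$. Hence there is a largest $r_k\in(0,\infty)$ with $E(X_k,r_k)\le\varepsilon_0$.

A subsequence of $c(x_k+r_kx,t_k+r_k^2t)$ converges in $L^2(Q_r)$, for every $r$, to an ancient solution $\tilde c$ with values in $K$. By the maximality of $r_k$, the oscillation of $\tilde c$ satisfies
$$
E(0,r)\ge\varepsilon_0\qquad\text{for all }r>1. \tag{4.7}
$$
By Lemma 4.1, the convergence is uniform on $\overline{Q_{1/4}}$ and $\nabla\tilde c$ is bounded there. In particular, $g(\tilde c(0,0))=0$. Lemma 4.2 and (4.4) now contradict (4.7). ∎

**Proposition 4.3.** *Let $c\in L^2(t_1,t_2;H^1(\Omega))$ take values in $[0,L]^2$ and solve $\partial_tc=\nabla\cdot(A(c)\nabla c+\mathbf f)$ weakly, with zero normal flux and $|\mathbf f|\le L$. Then, for $\tau>0$,*
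$$
[c]_{C^{1/2,1/4}(\overline\Omega\times[t_1+\tau,t_2])}\le C(L,\tau,\Omega,a,b,\delta,F).
$$

*Proof.* Let $X=(x_0,t)$ belong to the indicated set. If $x_0$ is near $\partial\Omega$, write the boundary as a graph over the tangent plane at the nearest boundary point. Then flatten and reflect as in Lemma 2.2. In every case we obtain (4.1) in a cylinder of fixed size about $X$, with $|\gamma(x)-I|\le C|x-x_0|$.

We claim that $E^*(X,r)\le\varepsilon_0$ for all small $r$, uniformly in $X$ and in the solution. Otherwise, rescale a sequence of counterexamples with radii $r_k\to0$. The rescaled coefficients satisfy $\gamma\to I$ and $\mathbf f\to0$ locally uniformly. A subsequence converges to an ancient solution with $E(0,1)\ge\varepsilon_0$, contrary to Theorem 1.5. Lemma 4.1 now gives the estimate. ∎

## 5 Boundedness of finite-energy weak solutions

In this section $F$ is positive definite and $d\le3$.

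### 5.1 A Riemann invariant at large concentration

Put $R=(c\cdot Fc)^{1/2}$, so that $R\asymp\omega$ for large $c\in\mathcal C$. Write $c=R\,e(\vartheta)$, where $e$ now parametrizes an arc of the ellipse $\{R=1\}$ slightly larger than its intersection with $\mathcal C$. Then $e\cdot Fe'=0$.

We denote by $O_k$ any product of $R^{-k}$ with a function of $(1/R,\vartheta)$ that is smooth up to $1/R=0$. A derivative in $c$ turns $O_k$ into $O_{k+1}$.

**Lemma 5.1.** *For large $R$ there are slow and fast eigenvectors $v_-=e'+O_1e$ and $v_+=e+O_1$, and a function $w=R+O_0$, such that $Dw\cdot v_-=0$ and $Dw\cdot v_+=1$. Moreover, $\lambda_+\asymp R$, $\lambda_-\ge\kappa/R$, and*
$$
D^2w[v_-,v_-]\asymp R^{-1},\qquad D^2w[v_+,v_+]=O_2,\qquad D^2w[v_+,v_-]=\gamma_0(\vartheta)R^{-2}+O_3 \tag{5.1}
$$
*for a smooth function $\gamma_0$.*

*Proof.* By (3.1), $R^{-2}\Lambda=e(Fe)^\top+O_1$. The leading matrix has the simple eigenvalues $1$ and $0$, with eigenvectors $e$ and $e'$. This gives the form of $v_\pm$ and $\lambda_+\asymp R$. The bound on $\lambda_-$ follows from (2.1).

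The slow curves solve $dR/d\vartheta=O_0$. Equivalently, $\varrho=1/R$ solves $d\varrho/d\vartheta=\varrho^2k(\varrho,\vartheta)$ with $k$ smooth. The flow to a fixed reference angle therefore has the form $\varrho\mapsto\varrho+\varrho^2\tilde k(\varrho,\vartheta)$ with $\tilde k$ smooth. Its reciprocal is the required function $w$, and we normalize $v_+$ accordingly.

Finally, $D^2w=D^2R+O_2$, with $(D^2R)e=0$ and $D^2R[e',e']=e'\cdot Fe'/R$. These facts give (5.1). ∎

For large $\ell$, functions supported in $\{w\ge\ell\}$ are extended by zero to the rest of $\mathcal C$. Since $Dw=DP/R+O(1/R)$, estimate (2.4) gives
$$
\int_I\int_{\{w>\ell\}}w|\nabla w|^2\le C(\mathcal E_0),\qquad |I|\le2. \tag{5.2}
$$
Here and below $\nabla w=\nabla(w(c))$.

**Lemma 5.2.** *There is $\ell_0\ge1$ such that, for each $\ell\ge\ell_0$, there is a function $\eta^\ell$ with $\frac14(w-\ell)_+^2\le\eta^\ell\le(w-\ell)_+^2$ and the following property. Every finite-energy weak solution satisfies, in the sense of distributions in time,*
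$$
\frac d{dt}\int_\Omega\eta^\ell(c)+\kappa\int_{\{w>\ell\}}w|\nabla w|^2\le C\int_{\{w>\ell\}}w|\nabla\phi|^2. \tag{5.3}
$$
*The constants $\ell_0,\kappa,C$ depend only on $a,b,\delta,F$.*

*Proof.* *Step 1. The corrected entropy.* Let $\Phi''$ be continuous and compactly supported in $(\ell,\infty)$, with values in $[0,1]$. Define $\Phi$ and $\tilde\Phi$ to vanish on $(-\infty,\ell]$, with $\tilde\Phi''(s)=\Phi''(s)/s$. Then
$$
s\tilde\Phi'-\tilde\Phi=\Phi',\qquad 0\le\tilde\Phi'\le\Phi'/\ell,\qquad 0\le\tilde\Phi\le\min\{\Phi,s\Phi'\}/\ell. \tag{5.4}
$$
Choose $\Psi(\vartheta)$ with $\Psi'=-\gamma_0$, and set
$$
\eta=\Phi(w)+\tilde\Phi(w)\Psi .
$$
The second term is chosen to cancel the leading mixed derivative of the first.

As a function of $c$, $\Psi$ is homogeneous of degree zero. Hence
$$
D\Psi\cdot v_-=\Psi'/R,\qquad D\Psi\cdot v_+=O_2,\qquad D^2\Psi=O_2,\qquad D^2\Psi[v_+,v_-]=-\Psi'R^{-2}+O_3 .
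$$
We have
$$
D^2\eta=(\Phi''+\tilde\Phi''\Psi)Dw\otimes Dw+(\Phi'+\tilde\Phi'\Psi)D^2w+\tilde\Phi'(Dw\otimes D\Psi+D\Psi\otimes Dw)+\tilde\Phi D^2\Psi .
$$
Write $\eta_{+-}=D^2\eta[v_+,v_-]$, and similarly $\eta_{++}$ and $\eta_{--}$. For large $\ell$, (5.1) and (5.4) give
$$
\begin{aligned}
\eta_{++}&=(1+O(\ell^{-1}))\Phi''+O\Bigl(\frac{\Phi'}{\ell R}\Bigr),\qquad \eta_{--}\asymp\frac{\Phi'}R,\\
\eta_{+-}&=\frac{\Phi'\gamma_0+(R\tilde\Phi'-\tilde\Phi)\Psi'}{R^2}+O\Bigl(\frac{\Phi'}{\ell R^2}\Bigr)=O\Bigl(\frac{\Phi'}{\ell R^2}\Bigr).
\end{aligned}
$$

*Step 2. The entropy production.* Write $\partial_jc=(\partial_jw)v_++\beta_jv_-$. By Lemma 5.1 and Young's inequality,
$$
\begin{aligned}
D^2\eta[\nabla c,A\nabla c]&=\lambda_+\eta_{++}|\nabla w|^2+(\lambda_++\lambda_-)\eta_{+-}\nabla w\cdot\beta+\lambda_-\eta_{--}|\beta|^2\\
&\ge\kappa R\Phi''|\nabla w|^2+\kappa\Phi'R^{-2}|\beta|^2-C\ell^{-1}\Phi'|\nabla w|^2 .
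\end{aligned}
$$
Next, $Mz=ab\rho\,c/\omega+O(1)=O(R)v_++O(1)v_-$. Therefore
$$
\bigl|D^2\eta[\nabla c,Mz\otimes\nabla\phi]\bigr|\le C|\nabla\phi|\Bigl[(R\Phi''+\ell^{-1}\Phi')|\nabla w|+\Phi'R^{-1}|\beta|\Bigr].
$$
The function $\Phi$ is affine for large arguments, so Lemma 2.2 applies to $\eta$. With (2.2) and Young's inequality, it yields
$$
\frac d{dt}\int\eta(c)+\kappa\int w\Phi''|\nabla w|^2\le C\int(w\Phi''+\Phi')|\nabla\phi|^2+\frac C\ell\int\Phi'|\nabla w|^2 .
$$

Now let $\Phi''\uparrow\mathbf 1_{(\ell,\infty)}$, and let $\eta^\ell$ be the limit of $\eta$. Its two-sided bound follows from (5.4). Since $\Phi'\le w$, all terms converge by (5.2) and the $L^2$ bound on $c$. For large $\ell$ the last term is absorbed on the left. ∎

### 5.2 The uniform bound

**Proposition 5.3.** *Every finite-energy weak solution on $(0,T)$ satisfies $\|c(t)\|_\infty\le C(1+t^{-3/2})$. If $c$ is continuous on $\overline\Omega\times[0,T)$, then also $\sup_t\|c(t)\|_\infty\le C'$. The constant $C$ is as in Theorem 1.2, and $C'$ depends in addition on $\|c_0\|_\infty$. Neither depends on $T$ or $\nu$.*

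*Proof.* Fix $t_0\ge0$, $\tau\in(0,1]$ and $\ell\ge\ell_0$. Put
$$
\ell_j=(2-2^{-j})\ell,\qquad W_j=(w(c)-\ell_j)_+,\qquad I_j=\bigl(t_0+(1-2^{-j})\tau,\ \min\{t_0+2,T\}\bigr),
$$
$$
Y_j=\operatorname*{ess\,sup}_{I_j}\|W_j\|_2^2+\int_{I_j}\|\nabla W_j\|_2^2\,dt .
$$
By (5.2), $Y_0\le C(\mathcal E_0)$.

On $\{w>\ell_j\}$ we have $W_{j-1}\ge2^{-j}\ell$ and $w\le2^{j+2}W_{j-1}$. Hence, on this set,
$$
W_j^2+w\le C^j\ell^{-2/3}W_{j-1}^{8/3}.
$$
Apply (5.3) at the level $\ell_j$ with a time cutoff. Using $\|\nabla\phi\|_6\le C$ and the Gagliardo–Nirenberg inequality for $d\le3$, we find
$$
Y_j\le C^j\tau^{-1}\ell^{-2/3}\int_{I_{j-1}}\|W_{j-1}\|_4^{8/3}\,dt\le C^j\tau^{-1}\ell^{-2/3}Y_{j-1}^{4/3}.
$$
De Giorgi's iteration lemma gives $Y_j\to0$ provided $Y_0\le\kappa\tau^3\ell^2$. This holds for $\ell=C\tau^{-3/2}$. Thus $w\le2\ell$ between the times $t_0+\tau$ and $\min\{t_0+2,T\}$, which proves the first bound.

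For the second bound, take $t_0=0$ and $\ell$ so large that $(w(c_0)-\ell)_+=0$. The same iteration then works without a time cutoff. ∎

## 6 Global classical solutions

**Proposition 6.1.** *Assume only (1.1). Let $(c,u)$ be a finite-energy weak solution with $c$ bounded on $\Omega\times I$, where $I=(t_1,t_2)$ is bounded. If $d=3$, assume (1.4) on $I$. Then $(c,u,\phi)$ is smooth on $\overline\Omega\times I$, and $c_1,c_2>0$ there. Moreover, $(c,u)\in\mathbb W_r(t_1+\tau,t_2)$ for all $r<\infty$ and $\tau>0$. The norm depends on the solution only through $\mathcal E_0$, $\|c\|_{L^\infty(\Omega\times I)}$ and the norm in (1.4).*

*Proof.* At each stage we increase the initial time slightly.

*Step 1. Hölder continuity.* Since $\rho$ is bounded, so are $\nabla\phi$ and the force $\rho\nabla\phi$. By Lemma 2.3, $u\in\mathbb W_r$ for every $r$, so $u$ is Hölder continuous. By Lemma 2.1, $c\in L^2(H^1)$ solves the system in Proposition 4.3 with
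$$
\mathbf f=M(c)z\otimes\nabla\phi-c\otimes u\in L^\infty .
$$
Hence $c$ is Hölder continuous up to the boundary. Elliptic regularity shows that $\nabla\phi$ and $\mathbf f$ are Hölder continuous as well.

*Step 2. Higher regularity.* By Step 1 of Lemma 4.1, a constant change of unknowns makes the system strongly parabolic near each point. Schauder estimates for the conormal problem [25] show that $\nabla c$ is Hölder continuous on $\overline\Omega$. Since $\mathbf f\boldsymbol\nu=0$ on the boundary and $A$ is invertible, $\partial_{\boldsymbol\nu}c=0$.

Thus $c$ solves a Neumann problem $\partial_tc-A(c)\Delta c\in L^\infty$. Maximal regularity [22, Chapter 6] gives the bound in $\mathbb W_r$.

Difference quotients in time, together with maximal regularity for this operator and for the Stokes operator, place all time derivatives of $(c,u)$ in $\mathbb W_r$ on compact subintervals. Elliptic regularity for the Neumann and stationary Stokes problems then gives smoothness.

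*Step 3. Positivity.* By (2.5), $\mathbf J_i=-\delta a_i\omega^{-1}\nabla c_i-c_i\mathbf b_i$ with a smooth field $\mathbf b_i$. So $c_i\ge0$ solves a linear scalar parabolic equation with Neumann boundary conditions. If it vanished at a point, the strong maximum principle and Hopf's lemma would force it to vanish identically at that time. This is impossible because $m>0$. ∎

*Proof of Theorem 1.2.* Combine Propositions 5.3 and 6.1. ∎

We shall use the standard estimate for strong solutions of the three-dimensional Navier–Stokes equations [24]. With $y=\|\nabla u\|_2^2$ and constants depending only on $\Omega$, it reads
$$
y'+\kappa\nu y\le C\nu^{-3}y^3+C\nu^{-1}\|\rho\nabla\phi\|_2^2. \tag{6.1}
$$

*Proof of Theorem 1.3.* In a neighborhood of $\mathcal C$, the matrix $A$ is smooth and has its spectrum in the right half-plane. The operators $-A(c)\Delta$ with Neumann conditions, and the Stokes operator, therefore have maximal $L^r$ regularity. The remaining terms are locally Lipschitz from $W^{2-2/r,r}\subset C^1(\overline\Omega)$ to $L^r$.

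By [22, Theorem 5.1.1], there is a unique maximal strong solution. It can be continued past any finite time up to which its $\mathbb W_r$ norm is finite and $c$ stays in $\mathcal C$.

The arguments in Steps 2 and 3 of Proposition 6.1 show that this solution is smooth for $t>0$ and remains positive. It then satisfies (1.3) with equality. So it is a finite-energy weak solution on $(0,T)$ for every $T<T_*$. By Proposition 5.3, $c$ is bounded on $[0,T_*)$, uniformly in $\nu$.

Suppose that $T_*<\infty$, and if $d=3$ suppose that (1.4) holds on $(T_*/2,T_*)$. Proposition 6.1 bounds $(c,u)$ in $\mathbb W_r(3T_*/4,T)$ uniformly for $T<T_*$. This contradicts maximality and proves the first two assertions.

For the third, note that $\|\rho\nabla\phi\|_2$ is bounded independently of $\nu$. If $\nu$ is large, (6.1) gives $y'<0$ whenever $y=y(0)+1$. Hence $u\in L^\infty(0,T_*;L^6)$, and the second assertion gives $T_*=\infty$. ∎

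## 7 Eventual regularity and exponential decay

*Proof of Theorem 1.4.* If $d=2$, the solution is smooth and positive for $t>0$, so the strong energy inequality holds automatically.

*Step 1. Decay of the energy.* By [1, Lemma 2.2], the relative energy $\mathcal H=\mathcal E-\mathcal E(c_*,0)$ is comparable to $\|c-c_*\|_2^2+\|u\|_2^2$. For $t\ge1$, $\omega$ is bounded by Theorem 1.2.

Integrate (2.3) over $\Omega$ and use $\int\nabla\rho\cdot\nabla\phi=\int\rho^2\ge0$. This gives $\|\nabla c\|_2^2\le C\sum_i\|\mathbf A_i\|_2^2$. By Poincaré's inequality and (1.3),
$$
\mathcal H(t)+\kappa\int_s^t\mathcal H\le\mathcal H(s)
$$
for almost every $s\ge1$ and all $t\ge s$. In particular, $(1+\kappa)\mathcal H(s+1)\le\mathcal H(s)$ for almost every $s\ge1$. So $\mathcal H$ decays exponentially.

*Step 2. The energy inequality for the fluid.* Let $d=3$. On compact subintervals of $(0,\infty)$, the function $c$ is bounded and lies in $L^2(H^1)\cap H^1((H^1)')$. In particular, it is continuous in $L^2$.

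Apply Lemma 2.2 to the entropy (4.3), modified outside the range of $c$, and add
$$
\frac d{dt}\frac12\|\nabla\phi\|_2^2=\sum_iz_i\int_\Omega(c_iu+\mathbf J_i)\cdot\nabla\phi .
$$
By Lemma 2.1, $|\mathbf J_i||\nabla c_i|/c_i$ is integrable, so we may let $\varepsilon\to0$. Using (2.5) and $\mathbf A_i=0$ almost everywhere on $\{c_i=0\}$, we obtain
$$
\mathcal F(c(t))-\mathcal F(c(s))=\int_s^t\!\!\int_\Omega\bigl(\rho\,u\cdot\nabla\phi-|\mathbf A_1|^2-|\mathbf A_2|^2-|\mathbf B|^2\bigr),\qquad0<s<t .
$$
Subtract this from (1.3). It follows that $u$ satisfies the Navier–Stokes energy inequality from almost every $s>0$, with the force $-\rho\nabla\phi$. This force is bounded away from $t=0$.

*Step 3. Singular times.* Leray's structure theorem now applies to $u$; see [23, Chapter V] and [24, Section 5]. It shows that $u$ is locally bounded in $V$ on an open set of times whose complement has zero $\frac12$-dimensional Hausdorff measure. On this open set (1.4) holds locally, so Theorem 1.2 gives smoothness and positivity.

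By Step 1 and (1.3), both $\|\rho\nabla\phi(t)\|_2$ and $\int_t^\infty\|\nabla u\|_2^2$ tend to zero as $t\to\infty$. We can therefore choose a large time $s$, from which the fluid energy inequality holds, with $\|\nabla u(s)\|_2$ arbitrarily small. By (6.1), the strong Navier–Stokes solution starting from $u(s)$, with the same force, is global and bounded in $V$. Weak–strong uniqueness for the Navier–Stokes equations identifies it with $u$. Hence the singular times form a bounded set.

*Step 4. Decay in $C^1$.* In both dimensions, Proposition 6.1 now bounds $(c,u)$ in $\mathbb W_r(t,t+1)$ uniformly for large $t$. Taking $r$ large gives a uniform bound in $C^{1,1/2}(\overline\Omega)$. Interpolation with the $L^2$ decay from Step 1 completes the proof. ∎

## 8 Conclusion

For a positive definite steric matrix, the ionic equations with drag do not create singularities. In two dimensions, all finite-energy weak solutions of the coupled system are smooth at positive times, and smooth positive compatible data of any size generate a unique global classical solution. In three dimensions, a singularity can occur only if the velocity leaves the Serrin class.

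Three questions remain. The first is boundedness for rank-one steric matrices. There the level sets of $R$ are straight, and the first estimate in (5.1) is lost. By Proposition 6.1, such a bound is the only missing step toward smoothness in two dimensions. The second is uniqueness for initial data that merely have finite energy. The third is regularity for three or more species, where Riemann invariants need not exist.

## References

1. B. Hao, F. Kong, C. Liu, Global dynamics of finite-energy weak solutions to a Poisson–Nernst–Planck–Navier–Stokes system with interspecies drag and steric effects, arXiv:2611.38483.
2. B. Hao, F. Kong, K. F. Lam, C. Liu, Global finite-energy weak solutions and sharp entropy decay for a Poisson–Nernst–Planck system with interspecies drag and steric effects, arXiv:2607.21742.
3. T.-L. Horng, T.-C. Lin, C. Liu, B. Eisenberg, PNP equations with steric effects: a model of ion flow through channels, *J. Phys. Chem. B* 116 (2012).
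4. C.-Y. Hsieh, Y. Hyon, H. Lee, T.-C. Lin, C. Liu, Transport of charged particles: entropy production and maximum dissipation principle, *J. Math. Anal. Appl.* 422 (2015).
5. C.-Y. Hsieh, Global existence of solutions for the Poisson–Nernst–Planck system with steric effects, *Nonlinear Anal. Real World Appl.* 50 (2019).
6. P. Hirvonen, A. Jüngel, Analysis of a Poisson–Nernst–Planck cross-diffusion system with steric effects, arXiv:2411.17399.
7. D. Bothe, A. Fischer, J. Saal, Global well-posedness and stability of electrokinetic flows, *SIAM J. Math. Anal.* 46 (2014).
8. P. Constantin, M. Ignatova, On the Nernst–Planck–Navier–Stokes system, *Arch. Ration. Mech. Anal.* 232 (2019).
9. J. Stará, O. John, Some (new) counterexamples of parabolic systems, *Comment. Math. Univ. Carolin.* 36 (1995).
10. C. Mooney, Finite time blowup for parabolic systems in two dimensions, *Arch. Ration. Mech. Anal.* 223 (2017).
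11. M. Giaquinta, M. Struwe, On the partial regularity of weak solutions of nonlinear parabolic systems, *Math. Z.* 179 (1982).
12. M. Braukhoff, C. Raithel, N. Zamponi, Partial Hölder regularity for solutions of a class of cross-diffusion systems with entropy structure, *J. Math. Pures Appl.* 166 (2022).
13. M. Wiegner, Global solutions to a class of strongly coupled parabolic systems, *Math. Ann.* 292 (1992).
14. D. Le, T. T. Nguyen, Everywhere regularity of solutions to a class of strongly coupled degenerate parabolic systems, *Comm. Partial Differential Equations* 31 (2006).
15. D. Bothe, Global strong solutions for Maxwell–Stefan diffusion with additive friction coefficients, arXiv:2609.06732.
16. Ph. Laurençot, B.-V. Matioc, Bounded weak solutions to a class of degenerate cross-diffusion systems, arXiv:2201.06479.
17. H. F. Weinberger, Invariant sets for weakly coupled parabolic and elliptic systems, *Rend. Mat.* 8 (1975).
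18. K. N. Chueh, C. C. Conley, J. A. Smoller, Positively invariant regions for systems of nonlinear diffusion equations, *Indiana Univ. Math. J.* 26 (1977).
19. O. John, The interior regularity and the Liouville property for the quasilinear parabolic systems, *Comment. Math. Univ. Carolin.* 23 (1982).
20. J. Moser, A Harnack inequality for parabolic differential equations, *Comm. Pure Appl. Math.* 17 (1964).
21. N. S. Trudinger, Pointwise estimates and quasilinear parabolic equations, *Comm. Pure Appl. Math.* 21 (1968).
22. J. Prüss, G. Simonett, *Moving Interfaces and Quasilinear Parabolic Evolution Equations*, Birkhäuser, 2016.
23. H. Sohr, *The Navier–Stokes Equations: An Elementary Functional Analytic Approach*, Birkhäuser, 2001.
24. R. Temam, *Navier–Stokes Equations and Nonlinear Functional Analysis*, 2nd ed., SIAM, 1995.
25. H. Dong, H. Zhang, Conormal problem of higher-order parabolic systems with time irregular coefficients, *Trans. Amer. Math. Soc.* 368 (2016).
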